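# A short proof that the mirabolic Hecke algebra is cellular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu, Wan and Yu recently constructed cellular bases of the mirabolic Hecke algebra over any commutative ring. Over a field, they also decomposed the algebra into matrix algebras over Hecke algebras. We give a short proof of both results, over any commutative ring and for the same bases, directly from Solomon's relations. The proposed basis spans because of one identity between words in the generators. It acts triangularly, by matrix units, on a family of induced modules. This gives linear independence and the decomposition at the same time. No prior knowledge of a basis, the rank or the representations of the algebra is needed.

## 1. Introduction

### The theorem

Let $R$ be a commutative ring, $q\in R$ a unit, and $n\ge1$. The *mirabolic Hecke algebra* $\mathscr H$ of Solomon [So1] is the $R$-algebra with generators $T_0,\dots,T_{n-1}$ and relations

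$$
\begin{gathered}
T_i^2=(q-1)T_i+q,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\qquad(i\ge1),\\
T_0^2=(q-2)T_0+(q-1),\qquad T_iT_j=T_jT_i\qquad(|i-j|>1),\\
T_0T_1T_0T_1=(q-1)(T_1T_0T_1+T_1T_0)-T_0T_1T_0,\\
T_1T_0T_1T_0=(q-1)(T_1T_0T_1+T_0T_1)-T_0T_1T_0 .
\end{gathered}
$$

Reversing words preserves this set of relations, so there is an anti-involution $*$ fixing every $T_i$. The elements $T_1,\dots,T_{n-1}$ generate a copy of the Hecke algebra $H$ of $\mathfrak S_n$ (see §2). For $0\le k\le n$ put

$$
H_k=\langle T_1,\dots,T_{k-1}\rangle,\qquad K_k=\langle T_{k+1},\dots,T_{n-1}\rangle .
$$

These commuting subalgebras are the Hecke algebras of $\mathfrak S_k$ and $\mathfrak S_{n-k}$.

Write $[k]=\{1,\dots,k\}$, and let $F_k$ be the set of $k$-element subsets of $[n]$. For $A=\{a_1<\dots<a_k\}$, let $w_A$ be the permutation whose one-line notation lists $A$ and then its complement, each in increasing order. Its length is $\ell(A)=\sum_r(a_r-r)$. Put $T_A=T_{w_A}$ and

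$$
P_0=1,\qquad P_1=1-q^{-1}(T_0+1),\qquad P_{k+1}=-P_kT_k^{-1}P_k\quad(1\le k<n).
$$

Following [GL], a *cellular basis* of an algebra with anti-involution $*$ is an $R$-basis $\{c^\lambda_{\mathfrak s\mathfrak t}\}$, with $\lambda$ in a finite poset and $\mathfrak s,\mathfrak t$ in a finite set depending on $\lambda$, such that $(c^\lambda_{\mathfrak s\mathfrak t})^*=c^\lambda_{\mathfrak t\mathfrak s}$ and, for every $a$ in the algebra,

$$
a\,c^\lambda_{\mathfrak s\mathfrak t}\equiv\sum_{\mathfrak u}r_a(\mathfrak u,\mathfrak s)\,c^\lambda_{\mathfrak u\mathfrak t}.
$$

Here the congruence is modulo the span of the basis elements with label $\mu\succ\lambda$, and the scalars $r_a(\mathfrak u,\mathfrak s)$ do not depend on $\mathfrak t$.

**Theorem.**

**(a)** *For each $0\le k\le n$, let $\{c^\lambda_{\mathfrak s\mathfrak t}\}$ be any cellular basis of $(K_k,*)$, with poset $\Lambda_k$. Then the elements*

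$$
C^{(k,\lambda)}_{(A,\mathfrak s),(B,\mathfrak t)}=(T_A^{-1})^*\,P_k\,c^\lambda_{\mathfrak s\mathfrak t}\,T_B^{-1}\qquad(0\le k\le n,\ \lambda\in\Lambda_k,\ A,B\in F_k)
$$

*form a cellular basis of $(\mathscr H,*)$. The order is given by $(k,\lambda)\prec(l,\mu)$ if $k<l$, or if $k=l$ and $\lambda\prec\mu$.*

**(b)** *There is an isomorphism of $R$-algebras $\mathscr H\cong\bigoplus_{k=0}^n\operatorname{Mat}_{\binom nk}(K_k)$.*

The Murphy basis of $K_k$ is cellular over $\mathbb Z[q^{\pm1}]$ [Ma, Chapter 3], hence over $R$ by base change. So (a) shows that $\mathscr H$ is cellular.

### Previous work

Rosso [Ro] conjectured that $\mathscr H$ is cellular. Chen, Liu, Wan and Yu proved (a), and proved (b) for fields [CLWY, Theorems 3.8 and 3.14]. Theirs is the only proof of (a) that I know. It has the following stages.

1. It starts from Wan's presentation and basis of $\mathscr H$ [Wan, §2]. These rest on the Solomon–Siegel dimension formula over $\mathbb C(q)$ and a specialization argument.
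2. A case analysis produces a second basis [CLWY, Proposition 2.4].
3. The products $P_kT_B^{-1}(T_C^{-1})^*P_k$ are computed modulo the ideal generated by $P_{k+1}$. This main step is a nested lexicographic induction with many cases [CLWY, Proposition 3.1].
4. Multiplication formulas derived from this computation give (a), and a ring-splitting lemma gives (b).

Earlier, Paget [Pa] treated cellularity and the matrix decomposition of the $q$-rook monoid algebra over a field, by computations parallel to stage 3. That algebra is isomorphic to $\mathscr H$ after inverting the parameter; see [CLWY, Remark 3.10] and [JL]. The same remark points out that Paget's cellularity argument uses a criterion for iterated inflations that later had to be corrected.

### What is new

The contribution of this paper is the proof in §§2–5. It uses only the defining relations and the standard basis of the ordinary Hecke algebra. The dimension formula, the specialization argument, the preliminary basis, the lexicographic induction and the splitting lemma are all avoided. The formula of stage 3 becomes a corollary (§6). The isomorphism in (b) is obtained over every $R$, and is given by explicit matrices for the generators.

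Several ingredients have known sources. The elements $P_k$, the properties in Lemma 1, and spanning sets of this shape come from Halverson [Ha] and Wan [Wan]; we reprove what we use. Relations of the form (1) below are familiar from the rook monoid and its relatives [EL, GH]. The modules of §4 are integral bimodule versions of Siegel's modules [Si], as described in [Ro]; compare also [Ha]. The triangularity argument is a $q$-analogue of the classical decomposition of the rook monoid algebra [So2].

## 2. A change of generators

Put $t=q^{-1}$ and

$$
g_i=1-t(T_i+1),\qquad\text{so that}\qquad T_i=q-1-qg_i\qquad(0\le i<n).
$$

For $i\ge1$ we have $g_i=-T_i^{-1}$. The relations among $T_1,\dots,T_{n-1}$ are equivalent to the type $A$ braid relations for $g_1,\dots,g_{n-1}$ together with $g_i^2=(1-t)g_i+t$. The relations involving $T_0$ become

$$
g_0^2=g_0,\qquad g_0g_i=g_ig_0\ \ (i\ge2),\qquad g_0g_1g_0g_1=g_0g_1g_0=g_1g_0g_1g_0. \tag{1}
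$$

Indeed, the commutation relations are clear, and the quadratic relation for $T_0$ reads

$$0=(T_0-q+1)(T_0+1)=-q^2g_0(1-g_0).$$

Using $g_0^2=g_0$, we find $g_0T_1T_0=(q-1)g_0(T_1-q)+q^2g_0g_1g_0$. Since $(T_1-q)(T_1+1)=0$, the first quartic relation reads

$$
0=(T_0-q+1)\,T_1T_0\,(T_1+1)=-q^4\,g_0g_1g_0(1-g_1).
$$

The second quartic relation is its reverse. As $q$ is a unit, the two presentations are equivalent.

Setting $g_0=0$ satisfies (1). This gives a left inverse to the natural map $H\to\mathscr H$, so $H$ is a subalgebra of $\mathscr H$.

We recall two standard facts about $H$ (see [Ma, Chapters 1 and 3]). They apply to the $g_i$ because the elements $qg_i$, $i\ge1$, satisfy the same relations as the $T_i$.

- The products $g_w$ along reduced words, for $w\in\mathfrak S_n$, form a basis of $H$, and $g_ug_v=g_{uv}$ when lengths add.
- For fixed $k$, every permutation is uniquely $w_Auv$, where $A\in F_k$, $u$ permutes only $[n]\setminus[k]$, and $v$ permutes only $[k]$. The three lengths add.

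Writing $g_A=g_{w_A}$, we conclude that multiplication gives an isomorphism

$$
\bigoplus_{A\in F_k}g_A\otimes K_k\otimes H_k\ \xrightarrow{\ \sim\ }\ H. \tag{2}
$$

For $A,B\in F_k$ and $h\in K_k$, define

$$
[A,h,B]=g_A\,P_k\,h\,g_B^* .
$$

Since $(T_A^{-1})^*=(-1)^{\ell(A)}g_A$, we have

$$
C^{(k,\lambda)}_{(A,\mathfrak s),(B,\mathfrak t)}=(-1)^{\ell(A)+\ell(B)}\,[A,c^\lambda_{\mathfrak s\mathfrak t},B].
$$

Signs of this form do not affect the cellular axioms. It therefore suffices to prove (a) for the elements $[A,c^\lambda_{\mathfrak s\mathfrak t},B]$.

## 3. Spanning

In the new generators, $P_0=1$ and $P_{k+1}=P_kg_kP_k$ for $0\le k<n$. Thus $P_k$ is a palindromic word in $g_0,\dots,g_{k-1}$. In particular $P_k^*=P_k$, and $P_k$ commutes with $g_i$ for $i>k$, hence with $K_k$.

**Lemma 1.** *For $1\le k\le n$ we have $P_k=g_0g_1\cdots g_{k-1}P_{k-1}$, and $g_iP_k=P_k$ for $0\le i<k$.*

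*Proof.* For $P_1=g_0$ and $P_2=g_0g_1g_0$ this follows from (1). Assume it for some $k$ with $2\le k<n$. Then $P_{k-1}P_k=P_k$, and $P_{k-1}$ commutes with $g_k$, so

$$
P_{k+1}=g_0\cdots g_{k-1}P_{k-1}\,g_kP_k=g_0\cdots g_kP_k .
$$

For $i<k$ we have $g_iP_{k+1}=P_{k+1}$, because $P_{k+1}=P_kg_kP_k$ begins with $P_k$. Finally, the braid relations give

$$
g_kP_{k+1}=g_0\cdots g_{k-2}\,(g_kg_{k-1}g_k)\,P_k=g_0\cdots g_k\,g_{k-1}P_k=P_{k+1}.\qquad\square
$$

By (2) and Lemma 1, and then by applying $*$,

$$
HP_k=\sum_{A\in F_k}g_AP_kK_k,\qquad P_kH=\sum_{B\in F_k}P_kK_k\,g_B^*. \tag{3}
$$

Hence $HP_kH$ is spanned by the $[A,h,B]$ with $A,B\in F_k$ and $h\in K_k$. Put

$$J_k=\sum_{l\ge k}HP_lH,\qquad J_{n+1}=0 .$$

**Lemma 2.** *For $0\le k\le n$, both $J_k$ and $HP_k+J_{k+1}$ are left ideals of $\mathscr H$. In particular $J_0=\mathscr H$, so the elements $[A,h,B]$ span $\mathscr H$.*

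*Proof.* Let $A\in F_k$ and $A'=A\cup\{1\}$. We claim that

$$
g_0\,g_AP_k=g_{A'}P_{|A'|}. \tag{4}
$$

Since $w_{A'}$ fixes $1$, the element $g_{A'}$ is a word in $g_2,\dots,g_{n-1}$ and commutes with $g_0$. If $1\in A$, then (4) follows from $g_0P_k=P_k$. If $1\notin A$, then $w_A$ is obtained from $w_{A'}$ by moving the entry $1$ to the right past $k$ larger entries. Hence $g_A=g_{A'}g_1\cdots g_k$, and Lemma 1 gives

$$g_0g_AP_k=g_{A'}\,g_0g_1\cdots g_kP_k=g_{A'}P_{k+1}.$$

By (3) and (4), $g_0HP_k\subseteq HP_k+J_{k+1}$ for every $k$. So both submodules in the statement are stable under left multiplication by $g_0$. They are clearly stable under left multiplication by $H$. Finally, $1\in J_0$. $\square$

## 4. Matrix units

Fix $k$. Let $g_1,\dots,g_{k-1}$ act on $R$ by $1$, and form the $(H,K_k)$-bimodule

$$M_k=H\otimes_{H_k}R .$$

The right action is $(x\otimes1)h=xh\otimes1$, which is well defined because $K_k$ commutes with $H_k$. By (2), $M_k$ is a free right $K_k$-module with basis $m_A=g_A\otimes1$, $A\in F_k$. We identify $\operatorname{End}_{K_k}(M_k)$ with $\operatorname{Mat}_{F_k}(K_k)$, and write $E_{AB}$ for the matrix units.

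For $i\ge1$ and $s_i=(i,i+1)$, the action is given by the usual formulas for an induced module:

$$
g_im_A=\begin{cases}
m_{s_iA}& i\in A,\ i+1\notin A,\\
t\,m_{s_iA}+(1-t)\,m_A& i\notin A,\ i+1\in A,\\
m_A& i,\,i+1\in A,\\
m_A\,g_j,\quad j=w_A^{-1}(i)& i,\,i+1\notin A.
\end{cases} \tag{5}
$$

In the first case $s_iw_A=w_{s_iA}$ has length $\ell(A)+1$. The second case follows from the first by the quadratic relation. In the last two cases $s_iw_A=w_As_j$ has length $\ell(A)+1$, where $j=w_A^{-1}(i)$ satisfies $j<k$ and $j>k$ respectively.

For $0\le j\le n$, let $\pi_j$ be the $K_k$-linear projection that fixes $m_A$ if $[j]\subseteq A$ and kills $m_A$ otherwise. Note that $\pi_j=0$ for $j>k$.

**Lemma 3.** *Sending $g_0$ to $\pi_1$ extends the action of $H$ to a homomorphism $\rho_k:\mathscr H\to\operatorname{Mat}_{F_k}(K_k)$. It satisfies $\rho_k(P_j)=\pi_j$ for all $j$.*

*Proof.* Let $1\le i<n$. We make three observations from (5).

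- The operator $g_i$ commutes with $\pi_j$ for $j\ne i$, since then $[j]\subseteq A$ if and only if $[j]\subseteq s_iA$.
- We have $g_i\pi_{i+1}=\pi_{i+1}$.
- We have $\pi_ig_i\pi_i=\pi_{i+1}$. Indeed, suppose $[i]\subseteq A$. If $i+1\in A$, then $g_i$ fixes $m_A$. Otherwise $g_im_A=m_{s_iA}$, which $\pi_i$ kills.

So the idempotent $\pi_1$ commutes with $g_2,\dots,g_{n-1}$, and $\pi_1g_1\pi_1=\pi_2=g_1\pi_2=\pi_2g_1$. These are the relations (1). The third observation gives $\rho_k(P_j)=\pi_j$ by induction. $\square$

**Lemma 4.** *For $A,B\in F_k$ and $h\in K_k$,*

$$
\rho_k([A,h,B])=t^{\ell(B)}\,hE_{AB},\qquad \rho_l([A,h,B])=0\quad\text{for }l<k .
$$

*Proof.* The second assertion holds because $\rho_l(P_k)=0$. For the first, define an $R$-bilinear form on $M_k$, with values in $K_k$, by

$$
\langle m_Cx,\;m_Dy\rangle=\delta_{CD}\,t^{\ell(C)}\,x^*y\qquad(x,y\in K_k).
$$

We check that $\langle g_im_C,m_D\rangle=\langle m_C,g_im_D\rangle$ for $0\le i<n$. For $C=D$ this holds because each diagonal entry of $\rho_k(g_i)$ is a scalar or some $g_j$, and so is fixed by $*$. For $C\ne D$ both sides vanish unless $i\ge1$ and $D=s_iC$. In that case both equal $t^{\max(\ell(C),\ell(D))}$ by (5).

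Since the action is $K_k$-linear, it follows that $\langle av,v'\rangle=\langle v,a^*v'\rangle$ for all $a\in\mathscr H$ and $v,v'\in M_k$.

Put $m=m_{[k]}=1\otimes1$, so that $hm=mh$. The only member of $F_k$ containing $[k]$ is $[k]$ itself, so $P_kv=m\langle m,v\rangle$ for all $v\in M_k$. Therefore

$$
[A,h,B]\,v=g_Ah\,P_k\,g_B^*v=g_Ah\,m\,\langle m,g_B^*v\rangle=m_Ah\,\langle m_B,v\rangle .
$$

Taking $v=m_C$ gives the stated matrix. $\square$

## 5. Proof of the theorem

Let $\mathcal M=\bigoplus_k\operatorname{Mat}_{F_k}(K_k)$. Consider

$$
\mathcal M\xrightarrow{\ \varphi\ }\mathscr H\xrightarrow{\ \rho\ }\mathcal M,
$$

where $\varphi$ is the $R$-linear map $hE_{AB}\mapsto[A,h,B]$, and $\rho$ is the algebra homomorphism $(\rho_0,\dots,\rho_n)$.

By Lemma 4, $\rho\varphi$ is block triangular with respect to $k$, and its diagonal blocks are the bijections $hE_{AB}\mapsto t^{\ell(B)}hE_{AB}$. So $\rho\varphi$ is bijective, and $\varphi$ is injective. By Lemma 2, $\varphi$ is surjective. Hence both $\varphi$ and $\rho$ are bijective.

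The bijectivity of $\rho$ proves (b). The bijectivity of $\varphi$ shows that the elements $[A,c^\lambda_{\mathfrak s\mathfrak t},B]$ form a basis of $\mathscr H$.

The involution axiom follows from $[A,h,B]^*=[B,h^*,A]$. For the multiplication axiom, let $a\in\mathscr H$ and $A\in F_k$. By Lemma 2 and (3), there are elements $h_C\in K_k$, depending only on $a$, $A$ and $C$, such that

$$
a\,g_AP_k\equiv\sum_{C\in F_k}g_CP_k\,h_C\pmod{J_{k+1}}. \tag{6}
$$

Multiply on the right by $c^\lambda_{\mathfrak s\mathfrak t}\,g_B^*$. This element lies in $H$, and $J_{k+1}H=J_{k+1}$. Moreover $J_{k+1}$ is spanned by the basis elements with labels $(l,\mu)$, $l>k$. So, modulo basis elements with labels $\succ(k,\lambda)$,

$$
a\,[A,c^\lambda_{\mathfrak s\mathfrak t},B]\equiv\sum_C[C,h_Cc^\lambda_{\mathfrak s\mathfrak t},B]\equiv\sum_{C,\mathfrak u}r_{h_C}(\mathfrak u,\mathfrak s)\,[C,c^\lambda_{\mathfrak u\mathfrak t},B].
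$$

The second congruence is the multiplication axiom in $K_k$. The coefficients do not depend on $(B,\mathfrak t)$. This proves (a). $\blacksquare$

## 6. Consequences

The other principal results of [CLWY] follow quickly. Nothing in this section was used above.

**Morita equivalence.** By (b), $\mathscr H$ is Morita equivalent, over any $R$, to the direct sum of the Hecke algebras of $\mathfrak S_0,\dots,\mathfrak S_n$. Over a field, the semisimplicity criterion and the classification of simple modules in [CLWY, Corollary 3.15] therefore follow from those for Hecke algebras.

**Products and cell modules.** Apply both sides of (6) to $m_{[k]}$. Since $J_{k+1}$ kills $M_k$, we get $h_C=\rho_k(a)_{CA}$. Lemma 4 then gives, for $A,B,C,D\in F_k$ and $h,h'\in K_k$,

$$
[A,h,B]\,[C,h',D]\equiv\delta_{BC}\,q^{-\ell(B)}\,[A,hh',D]\pmod{J_{k+1}}.
$$

This contains [CLWY, Propositions 3.1 and 3.2].

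Let $\Delta_\lambda$ be the cell module of $K_k$ with label $\lambda$. Since $h_C=\rho_k(a)_{CA}$, the last display of §5 identifies the cell module of $\mathscr H$ with label $(k,\lambda)$ as $M_k\otimes_{K_k}\Delta_\lambda$. By the product formula, its bilinear form is

$$
(m_A\otimes v,\ m_B\otimes v')=\delta_{AB}\,q^{-\ell(A)}\,(v,v')_\lambda ,
$$

which is [CLWY, Proposition 4.4].

**Siegel's modules.** Let $R=\mathbb C(q)$, $r=n-k$ and $\lambda\vdash r$. Use the Murphy basis, so that $\Delta_\lambda$ is the irreducible Specht module. We use the description and labelling of Siegel's module $N$ in [Ro, Proposition 3.8]. As an $H$-module, $N$ is induced from the module $\Delta_\lambda\boxtimes\mathrm{sgn}$ of the parabolic subalgebra of type $\mathfrak S_r\times\mathfrak S_k$. For a minimal coset representative $w$, put $A=w([n]\setminus[r])$ and $N_A=T_w\otimes\Delta_\lambda$. Then $T_0$ acts on $N_A$ by $-1$ if $1\in A$, and by $q-1$ otherwise. Equivalently, $g_0$ acts by $1$ or $0$ respectively.

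If $i\in A$ and $i+1\notin A$, then $T_w=T_iT_{s_iw}$, so $g_iN_A=N_{s_iA}$. By induction on $\ell(A)$ we get $g_AN_{[k]}=N_A$ for all $A\in F_k$. For the representative $w$ belonging to $A=[k]$, we have

$$T_jT_w=T_wT_{r+j}\quad(1\le j<k),\qquad T_{k+j}T_w=T_wT_j\quad(1\le j<r).$$

So $g_1,\dots,g_{k-1}$ act on $N_{[k]}$ as the identity, and $N_{[k]}\cong\Delta_\lambda$ as a $K_k$-module. Hence $m_A\otimes v\mapsto g_Av$ is an $H$-linear map $M_k\otimes_{K_k}N_{[k]}\to N$. It sends $m_A\otimes N_{[k]}$ bijectively onto $N_A$, so it is bijective and commutes with $g_0$. Thus the cell modules are Siegel's modules, as in [CLWY, Theorem 4.12].
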